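\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\MDS}{\mathrm{MDS}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}

\title{Higher order MDS codes: An optimal construction in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $[n,k]$ code is $\MDS(3)$ if any three subspaces spanned by columns of its generator matrix intersect as they would for a generic matrix. Such codes are equivalent to maximally recoverable tensor codes with three rows and one parity per column. Their duals are the codes with optimal average-radius list decoding for lists of size one and two. Brakensiek, Dhar and Gopi proved that $\MDS(3)$ codes need fields of size $\Omega_k(n^{k-1})$, and asked whether the upper and lower bounds for higher order MDS codes can be matched. No match was known for any fixed $k\ge 3$. For $k=4$, the best published construction has field size $O(n^7)$.

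We settle the case $k=4$. We give an explicit $[n,4]$-$\MDS(3)$ code over a field of characteristic two and size less than $8n^3$, so the optimal field size is
$$q=\Theta(n^3).$$
It follows that $\Theta(n^3)$ is also the optimal field size for maximally recoverable $3\times n$ tensor codes with one parity per column and four per row. It is the optimal alphabet size for the corresponding list decoding problem as well, even if non-linear codes are allowed.

The construction extends to every even $k$, over fields of size $O_k(n^{k-1})$. There it gives the generic intersection whenever one of the three subspaces is a hyperplane, which is again optimal, and we describe exactly which of the other intersections fail.
\end{abstract}

\section{Introduction}\label{sec:intro}

A linear code of dimension $k$ is Maximum Distance Separable (MDS) if any $k$ columns of its generator matrix are independent. Reed--Solomon codes have this property over fields of size about $n$, the length of the code. The small field keeps the arithmetic cheap, and is one of the main reasons for their wide use.

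Some tasks ask more of a code. In a storage system, one may arrange data in an array, protect every row and every column by a code, and want to correct all erasure patterns that this layout can possibly correct~\cite{GHK17}. In list decoding, one may want the best possible trade-off between rate, radius and list size~\cite{ST20}. Brakensiek, Gopi and Makam~\cite{BGM22} and Roth~\cite{Rot22} introduced \emph{higher order MDS codes} to capture these two requirements, and the two notions were shown to be dual to each other in~\cite{BGM23}.

The definition is geometric. A code is $\MDS(\ell)$ if any $\ell$ subspaces spanned by columns of its generator matrix have an intersection of the generic dimension. For $\ell\le 2$ this is the usual MDS property, so the first new case is $\ell=3$. For example, the columns of an $[n,4]$ MDS code are $n$ points of projective three-space with no four on a plane. The code is $\MDS(3)$ if, in addition, a line through two of the points meets the planes through three of the others in distinct points.

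Generic codes are $\MDS(\ell)$ for every $\ell$, but they live over large fields. The basic quantitative problem in this area is to find out how small the field can be.

\subsection{State of the art and our results}\label{sec:results}

Let $q_k(n)$ be the size of the smallest field over which an $[n,k]$-$\MDS(3)$ code exists. We think of $k$ as fixed and of $n$ as growing. The following is known.
\begin{itemize}
\itemsep=0ex
\item For $k=2$, every MDS code is $\MDS(3)$, and $q_2(n)=\Theta(n)$.
\item For general $k$, a random code gives $q_k(n)=O_k(n^{2k})$~\cite{BGM22}. Brakensiek, Dhar and Gopi~\cite[Theorem 1.6]{BDG24} proved the lower bound
\begin{equation}\label{eq:lower}
q_k(n)\ge \binom{n-2}{k-1}-1 .
\end{equation}
\item For $k=3$, there are explicit codes over fields of size $O(n^3)$~\cite{BDG24,PR26,FNS26}, against the lower bound $\Omega(n^2)$.
\item For $k=4$, there are explicit codes over fields of size $O(n^7)$~\cite[Theorem 1.14]{BDG24}, against the lower bound $\Omega(n^3)$.
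\end{itemize}
Question 1.16 of~\cite{BDG24} asks whether the upper and lower bounds for $[n,k]$-$\MDS(\ell)$ codes with $\ell\ge3$ can be matched. As far as we know, they have not been matched for any fixed $k\ge3$ and $\ell\ge 3$. In particular it was not known whether~(\ref{eq:lower}) has the right order for any $k\ge3$.

\medskip\noindent\textbf{Dimension four.}
Our main result closes the gap for $k=4$ and $\ell=3$.

\begin{theorem}\label{thm:main}
Let $n\ge5$ and let $Q\ge n$ be a power of two. Let $u_1,\dots,u_n\in\F_Q$ be distinct and let $t\in\F_{Q^3}\setminus\F_Q$. Then
\begin{equation}\label{eq:G}
G=\begin{bmatrix}
1&1&\cdots&1\\
u_1^2&u_2^2&\cdots&u_n^2\\
u_1^4&u_2^4&\cdots&u_n^4\\
u_1^3+tu_1&u_2^3+tu_2&\cdots&u_n^3+tu_n
\end{bmatrix}
\end{equation}
generates an $[n,4]$-$\MDS(3)$ code over $\F_{Q^3}$. Consequently,
$$\binom{n-2}{3}+1\le q_4(n)<8n^3 .$$
\end{theorem}

When $n$ is a power of two the field has exactly $n^3$ elements, which is within a factor $6+o(1)$ of the lower bound. Thus dimension four can be had at the field size of the best known codes of dimension three. Known equivalences carry the theorem over to the two applications above.

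\begin{corollary}\label{cor:apps}
\begin{enumerate}
\item The smallest field over which there is a maximally recoverable $3\times n$ tensor code, with one parity check per column and four per row, has size $\Theta(n^3)$.
\item Consider codes $C\subseteq\Sigma^n$ with $|\Sigma|\ge2$, with $|\Sigma|^{n-4}$ codewords and with minimum distance $5$, in which any three distinct codewords have total Hamming distance at least $9$ from every word of $\Sigma^n$. The smallest alphabet over which such a code exists, linear or not, has size $\Theta(n^3)$.
\end{enumerate}
In both cases the optimal order is attained by an explicit linear code in characteristic two.
\end{corollary}

The condition in the second part says that $C$ meets the generalized Singleton bound~\cite{ST20,Rot22}, in its average-radius form, for lists of size one and two.

\medskip\noindent\textbf{Higher dimensions.}
To check that an MDS code is $\MDS(3)$, it is enough to check that certain \emph{admissible} triples of column sets span subspaces with zero intersection (Lemma~\ref{lem:criterion}). The sets in such a triple have at most $k-1$ elements each, and their sizes add up to $2k$. The proof of~(\ref{eq:lower}) uses only triples that contain a set of size $k-1$, that is, a hyperplane. We determine the cost of these triples in every even dimension.

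\begin{theorem}\label{thm:even}
Let $k\ge4$ be even and let $n>k$. There is an explicit $[n,k]$ MDS code, over a field of characteristic two and size less than $(2n)^{k-1}$, in which every admissible triple containing a set of size $k-1$ has zero intersection. Every $[n,k]$ MDS code over $\F_q$ with this property has $q\ge\binom{n-2}{k-1}+1$.
\end{theorem}

So for even $k$, any improvement of the exponent in~(\ref{eq:lower}) has to use triples with no hyperplane. For $k=4$ there are no such triples. For $k\ge6$ there are, and our code is then not $\MDS(3)$ in general. Theorem~\ref{thm:relations} identifies the triples on which it fails. We do not determine the order of $q_k(n)$ for $k=3$ or for $k\ge5$.

\subsection{Our techniques}\label{sec:techniques}

As in earlier explicit constructions~\cite{Rot22,BDG24}, the entries of our generator matrix are polynomials over a base field $\F_Q$ of size about $n$, evaluated at an element $t$ of an extension field. Each condition to be checked takes the form $D(t)\neq0$ for some $D\in\F_Q[Y]$. If $t$ has larger degree than $D$, it remains to show that $D$ is not the zero polynomial. To reach the lower bound we can only afford an extension of degree $k-1$. So $D$ may have at most $k-1$ coefficients, although it depends on as many as $2k$ evaluation points, and no choice of the points may make all these coefficients vanish.

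We leave the class of Reed--Solomon codes to achieve this. Our codewords are the polynomials of degree at most $k$ whose derivative vanishes at $\sqrt t$. In characteristic two a derivative is a polynomial in $X^2$, so for even $k$ this condition has degree only $k/2-1$ in $t$. It enters $D$ twice, which gives degree $k-2$.

Characteristic two is also what makes $D$ non-zero. Consider the point in which a spanned hyperplane meets a fixed spanned line. From this point one can read off two linear combinations of the even and odd parts of the polynomial that vanishes on the $k-1$ evaluation points of the hyperplane. Each is known up to a scalar, and the two scalars have the same square. Squaring is injective, so the scalars agree and the hyperplane is determined.

For general triples we use a descent. If $D=0$, then the three sets carry a linear relation between polynomials with zero derivative. These polynomials are squares, and their square roots give a relation of half the degree. That degree turns out to be too small.

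\subsection{Related work}\label{sec:related}

The closest construction to ours is due to Pavese and Riet~\cite[Theorem 2.3]{PR26}. They show that, in characteristic two, the points $(1,u^2,u^3+tu)$ with $u\in\F_Q$ give an $\MDS(3)$ code of dimension three over $\F_{Q^3}$. Their argument uses quadrics through chords of a twisted cubic. The matrix~(\ref{eq:G}) is theirs with one more row. Our point is that this row costs nothing in the field size, while it raises the lower bound from order $n^2$ to order $n^3$. Feneux, Neri and Santonastaso~\cite{FNS26} obtain Reed--Solomon codes of dimension three over fields of size $O(n^3)$ in every characteristic, extending~\cite{BDG24}.

The use of squares comes from the classical proof that a binary Goppa code has twice the expected distance~\cite{Gop70}. The two constructions are in fact related. Put $x_i=1/(u_i+\sqrt t)$, so that the $x_i$ are parity check columns of a binary Goppa code. After row operations and scaling of columns, the columns of~(\ref{eq:G}) become $(1,x_i,x_i^2,x_i^4)$.

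Explicit $\MDS(3)$ codes of arbitrary dimension, over much larger fields, appear in~\cite{ST20,Rot22,BDG24,CGG26}. Small cases of maximally recoverable tensor codes were studied in~\cite{KMG19}, and~\cite{BG26} surveys the area. If the generalized Singleton bound need only be met approximately, then Reed--Solomon codes over fields of polynomial and even linear size suffice~\cite{GZ23,AGG23}. Alphabet size lower bounds in that setting, which also hold for non-linear codes, are proved in~\cite{AGL24}.

\subsection{Organization}

Section~\ref{sec:prelim} has the definitions, the criterion for $\MDS(3)$ and the lower bound. In Section~\ref{sec:four} we define our codes and prove Theorem~\ref{thm:main}. Section~\ref{sec:even} treats all admissible triples in even dimension and proves Theorem~\ref{thm:even}. We derive Corollary~\ref{cor:apps} in Section~\ref{sec:apps}, and end with open problems in Section~\ref{sec:open}.

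\section{Preliminaries}\label{sec:prelim}

For a $k\times n$ matrix $G$ and a set $A\subseteq[n]$, let $G_A$ be the span of the columns of $G$ indexed by $A$.

\begin{definition}[\cite{BGM22}]
An $[n,k]$ code with generator matrix $G$ is $\MDS(\ell)$ if for all $A_1,\dots,A_\ell\subseteq[n]$ of size at most $k$,
$$\dim(G_{A_1}\cap\dots\cap G_{A_\ell})=\dim(W_{A_1}\cap\dots\cap W_{A_\ell}),$$
where $W$ is a $k\times n$ matrix of independent indeterminates over the same field.
\end{definition}

Every $\MDS(3)$ code is MDS. We call a triple $(A_1,A_2,A_3)$ of subsets of $[n]$ \emph{admissible} if
\begin{itemize}
\itemsep=0ex
\item $|A_i|\le k-1$ for every $i$, and $|A_1|+|A_2|+|A_3|=2k$;
\item $A_1\cap A_2\cap A_3=\emptyset$;
\item $|A_i\cup A_j|\ge k$ whenever $i\ne j$.
\end{itemize}
Since the sizes add up to $2k$, the last condition is the same as $|A_i\cap A_j|+|A_l|\le k$ for $\{i,j,l\}=\{1,2,3\}$, which is the form used in~\cite{BDG24}.

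\begin{lemma}[{\cite[Corollary 2.2]{BDG24}}]\label{lem:criterion}
An $[n,k]$ MDS code with generator matrix $G$ is $\MDS(3)$ if and only if $G_{A_1}\cap G_{A_2}\cap G_{A_3}=0$ for every admissible triple $(A_1,A_2,A_3)$.
\end{lemma}

Let $k\ge3$. We say that an MDS code is \emph{separating} if $G_L\cap G_T\cap G_{T'}=0$ for every set $L$ of size two and all distinct sets $T,T'$ of size $k-1$ that are disjoint from $L$. Such triples $(L,T,T')$ are admissible, so $\MDS(3)$ codes are separating. The next lemma is~\cite[Lemma 3.1]{BDG24} with a slightly better additive constant (for $k=3$ see also~\cite[Proposition 2.3]{FNS26}). We include the short proof.

\begin{lemma}\label{lem:lower}
Let $n>k\ge3$. A separating $[n,k]$ MDS code over $\F_q$ has $q\ge\binom{n-2}{k-1}+1$.
\end{lemma}
\begin{proof}
Fix $L=\{1,2\}$. By the MDS property, each of the $\binom{n-2}{k-1}$ hyperplanes $G_T$ with $T\cap L=\emptyset$ contains neither of the first two columns. It therefore meets the projective line $G_L$ in one of the other $q-1$ points. These intersection points are distinct because the code is separating.
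\end{proof}

\noindent\textbf{Even and odd parts.}
Every polynomial $f$ over a finite field of characteristic two can be written uniquely as
$$f(X)=E_f(X^2)+X\,O_f(X^2).$$
We use $Y$ for the variable of $E_f$ and $O_f$. Note that $f'(X)=O_f(X^2)$. We will need three facts.
\begin{itemize}
\itemsep=0ex
\item[(F1)] $O_{fg}=E_fO_g+O_fE_g$.
\item[(F2)] If $O_f=0$, then $f$ is the square of a polynomial over the same field. This holds because every coefficient of $f$ has a square root and squaring is additive.
\item[(F3)] If $f$ is a product of distinct monic linear factors, then $E_f$ and $O_f$ are coprime. Indeed, if $d(Y)$ divides both, then $d(X^2)$ divides $f$, and $d(X^2)$ is a square by (F2).
\end{itemize}

\section{Optimal $\MDS(3)$ codes with $k=4$}\label{sec:four}

In this section we prove Theorem~\ref{thm:main}. The first two lemmas are no harder for general even $k$, so we define the codes in that generality.

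Let $k\ge4$ be even, let $n>k$, and let $Q\ge n$ be a power of two. Put $q=Q^{k-1}$ and choose $t$ with $\F_q=\F_Q(t)$. The only property of $t$ that we use is
\begin{equation}\label{eq:t}
D\in\F_Q[Y],\quad \deg D\le k-2,\quad D(t)=0\qquad\Longrightarrow\qquad D=0 .
\end{equation}
Define
$$\cV=\{f\in\F_q[X]\ :\ \deg f\le k,\ O_f(t)=0\}.$$
This space has dimension $k$. A basis consists of the monomials $X^{2i}$ for $0\le i\le k/2$ and the binomials $X^{2j+1}+tX^{2j-1}$ for $1\le j\le k/2-1$. Let $S\subseteq\F_Q$ be any set of size $n$, and let $C_k$ be the code obtained by evaluating the polynomials of $\cV$ on $S$. We index the coordinates by $S$, and write $G$ for the generator matrix given by the basis above. For $k=4$ it is the matrix~(\ref{eq:G}), and the condition on $t$ is just $t\notin\F_Q$.

We regard the column of $G$ at $u\in S$ as the linear functional $v_u:f\mapsto f(u)$ on $\cV$. For $A\subseteq S$, let $P_A(X)=\prod_{u\in A}(X+u)\in\F_Q[X]$.

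\begin{lemma}\label{lem:mds}
$C_k$ is an $[n,k]$ MDS code.
\end{lemma}
\begin{proof}
Suppose a non-zero $f\in\cV$ vanishes on a set $A\subseteq S$ of size $k$. Then $f$ is a scalar multiple of $P_A$, so $O_{P_A}(t)=0$. The polynomial $O_{P_A}$ has coefficients in $\F_Q$ and degree at most $k/2-1$, so it is zero by~(\ref{eq:t}). By (F2), $P_A$ is a square. This is impossible, since its roots are distinct.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:separating}
$C_k$ is separating.
\end{lemma}
\begin{proof}
Let $L=\{a,b\}\subseteq S$ with $a\neq b$, and let $T\subseteq S\setminus L$ have size $k-1$. Write $P=P_T$, $E=E_P$ and $O=O_P$. Both $E$ and $O$ have degree at most $k/2-1$. Also $O$ is non-zero, as $P$ has odd degree, so $O(t)\ne0$ by~(\ref{eq:t}). Hence
$$f_T(X)=P(X)\cdot\bigl(E(t)+X\,O(t)\bigr)$$
is a non-zero polynomial of degree $k$. By (F1),
$$O_{f_T}(t)=E(t)O(t)+O(t)E(t)=0 .$$
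So $f_T\in\cV$. It vanishes on $T$, and therefore $G_T$ is the hyperplane of functionals that vanish at $f_T$. By Lemma~\ref{lem:mds}, $f_T(a)$ and $f_T(b)$ are non-zero. Thus $G_L\cap G_T$ is spanned by $f_T(b)v_a+f_T(a)v_b$, and we have to show that the ratio $f_T(a)/f_T(b)$ determines $T$.

For $x\in\{a,b\}$ define
$$M_x(Y)=E(Y)+x\,O(Y)\in\F_Q[Y].$$
Then
\begin{equation}\label{eq:M}
f_T(x)=P(x)M_x(t)\qquad\text{and}\qquad M_x(x^2)=P(x)\ne0 .
\end{equation}
Since $a\ne b$, we can recover $E$ and $O$ as linear combinations of $M_a$ and $M_b$. So $M_a$ and $M_b$ are coprime by (F3).

Now let $\tilde T\subseteq S\setminus L$ be a set of size $k-1$ with $f_{\tilde T}(a)/f_{\tilde T}(b)=f_T(a)/f_T(b)$, and define $\tilde P,\tilde E,\tilde O,\tilde M_a,\tilde M_b$ from it in the same way. By~(\ref{eq:M}), $t$ is a root of
$$D(Y)=P(a)\tilde P(b)\,M_a(Y)\tilde M_b(Y)+P(b)\tilde P(a)\,M_b(Y)\tilde M_a(Y).$$
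This polynomial has coefficients in $\F_Q$ and degree at most $k-2$, so $D=0$ by~(\ref{eq:t}). In other words,
$$\frac{P(a)\,M_a(Y)}{P(b)\,M_b(Y)}=\frac{\tilde P(a)\,\tilde M_a(Y)}{\tilde P(b)\,\tilde M_b(Y)}\qquad\text{in }\F_Q(Y).$$
Both fractions are in lowest terms. So there is a single constant $c\in\F_Q^*$ such that
\begin{equation}\label{eq:c}
\tilde P(x)\,\tilde M_x(Y)=c\,P(x)\,M_x(Y)\qquad\text{for }x=a\text{ and }x=b .
\end{equation}
Substitute $Y=x^2$ in~(\ref{eq:c}). By~(\ref{eq:M}) we get $\tilde P(x)^2=c\,P(x)^2$. In characteristic two, $c$ has exactly one square root $\kappa$, so
$$\tilde P(a)=\kappa P(a)\qquad\text{and}\qquad\tilde P(b)=\kappa P(b).$$
Putting this back into~(\ref{eq:c}) gives $\tilde M_a=\kappa M_a$ and $\tilde M_b=\kappa M_b$. Hence $\tilde E=\kappa E$ and $\tilde O=\kappa O$, that is, $\tilde P=\kappa P$. The two polynomials have the same roots, so $\tilde T=T$.
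\end{proof}

In dimension four, nothing else has to be checked.

\begin{lemma}\label{lem:reduction}
Every separating $[n,4]$ MDS code is $\MDS(3)$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:criterion}. The sets in an admissible triple have sizes at most $3$ adding up to $8$. So, up to order, the triple is $(L,T,T')$ with $|L|=2$ and $|T|=|T'|=3$. Also $T\ne T'$, since $|T\cup T'|\ge4$. There are two cases.

\smallskip\noindent\textbf{Case 1:} $L$ is disjoint from $T\cup T'$.\\
The intersection is zero because the code is separating.

\smallskip\noindent\textbf{Case 2:} $L$ meets one of the other two sets, say $a\in L\cap T$.\\
Let $L=\{a,b\}$. Since $|L\cup T|\ge4$, we have $b\notin T$. By the MDS property, column $b$ is not in $G_T$, so $G_L\cap G_T$ is spanned by column $a$. The three sets have no common element, so $a\notin T'$. By the MDS property again, column $a$ is not in $G_{T'}$, and the intersection is zero.
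\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:mds}, \ref{lem:separating} and~\ref{lem:reduction} show that $C_4$ is $\MDS(3)$. The least power of two $Q\ge n$ is smaller than $2n$, so $q_4(n)\le Q^3<8n^3$. The lower bound is Lemma~\ref{lem:lower}.
\end{proof}

\section{Codes of arbitrary even dimension}\label{sec:even}

In this section we determine which admissible triples have zero intersection in the code $C_k$, and deduce Theorem~\ref{thm:even}. The argument does not use Lemma~\ref{lem:separating}, and so it also gives a second proof of Theorem~\ref{thm:main}.

Fix an admissible triple $(A_1,A_2,A_3)$ of subsets of $S$. A \emph{relation} over a field $K\supseteq\F_Q$ is a triple $\bff=(f_1,f_2,f_3)$ of polynomials in $K[X]$ such that $f_i$ vanishes on $A_i$ and $f_1+f_2+f_3=0$. Its degree is the largest degree of a component. Since $f_3=f_1+f_2$, this is also the larger of the degrees of $f_1$ and $f_2$. Sums and polynomial multiples of relations are relations.

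\begin{lemma}\label{lem:dual}
$G_{A_1}\cap G_{A_2}\cap G_{A_3}\ne0$ if and only if there is a non-zero relation over $\F_q$ with all three components in $\cV$.
\end{lemma}
\begin{proof}
The annihilator of $G_{A_i}$ is the space $U_i$ of polynomials in $\cV$ that vanish on $A_i$. So the intersection is zero if and only if $U_1+U_2+U_3=\cV$. By Lemma~\ref{lem:mds} we have $\dim U_i=k-|A_i|$, and these dimensions add up to $k$. Hence $U_1+U_2+U_3=\cV$ if and only if the sum is direct.
\end{proof}

For two relations $\bff$ and $\bg$ we write $[\bff,\bg]=f_1g_2+f_2g_1$.

\begin{lemma}\label{lem:bracket}
If $\bff$ and $\bg$ are relations with $\deg\bff+\deg\bg<2k$, then $[\bff,\bg]=0$.
\end{lemma}
\begin{proof}
The components of a relation add up to zero, so $[\bff,\bg]=f_ig_j+f_jg_i$ for any $i\ne j$. If $u\in A_i$, then $f_i(u)=g_i(u)=0$, and $u$ is a root of $[\bff,\bg]$. If $u\in A_i\cap A_j$ with $i\neq j$, then all four factors vanish at $u$, and $u$ is a double root. No point lies in all three sets. So $[\bff,\bg]$ is divisible by $P_{A_1}P_{A_2}P_{A_3}$, which has degree $2k$.
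\end{proof}

We can now state the criterion. Its condition does not involve $t$.

\begin{theorem}\label{thm:relations}
For an admissible triple in $C_k$, we have $G_{A_1}\cap G_{A_2}\cap G_{A_3}\ne0$ if and only if there is a non-zero relation over $\F_Q$ of degree at most $k-2$.
\end{theorem}
\begin{proof}
Suppose $\br$ is a non-zero relation of degree at most $k-2$. Then $(X^2+t)\br$ is a non-zero relation of degree at most $k$. The odd part of its $i$th component is $(Y+t)O_{r_i}(Y)$, which vanishes at $t$. By Lemma~\ref{lem:dual}, the intersection is non-zero.

For the converse, assume that there is no non-zero relation over $\F_Q$ of degree at most $k-2$. Let $\cR$ be the $\F_Q$-space of relations over $\F_Q$ of degree at most $k$. Counting unknowns and equations gives
$$\dim\cR\ \ge\ \sum_{i=1}^3(k+1-|A_i|)-(k+1)\ =\ 2 .$$
We first describe $\cR$.

\begin{claim}\label{claim:basis}
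$\cR$ has a basis $\bff,\bg$ of one of the following two kinds.
\begin{enumerate}
\itemsep=0ex
\item[(a)] If there is no non-zero relation over $\F_Q$ of degree at most $k-1$, then $[\bff,\bg]\ne0$.
\item[(b)] Otherwise, $\bff$ has degree $k-1$ and $\bg=X\bff$.
\end{enumerate}
\end{claim}
\begin{proof}
For a relation $\bh$, let $\lambda_d(\bh)\in\F_Q^2$ be the pair of coefficients of $X^d$ in $h_1$ and $h_2$.

In case (a), the map $\lambda_k$ is injective on $\cR$. So $\dim\cR=2$, and for any basis $\bff,\bg$ the vectors $\lambda_k(\bff)$ and $\lambda_k(\bg)$ are independent. Their determinant is the coefficient of $X^{2k}$ in $[\bff,\bg]$.

In case (b), let $\bff$ be a non-zero relation of degree at most $k-1$. By our assumption its degree is exactly $k-1$. Take any $\bh\in\cR$. Lemma~\ref{lem:bracket} gives $[\bh,\bff]=0$. Looking at the coefficient of $X^{2k-1}$, we see that $\lambda_k(\bh)$ is a scalar multiple of the non-zero vector $\lambda_{k-1}(\bff)$. So subtracting a scalar multiple of $X\bff$ from $\bh$ leaves a relation of degree at most $k-1$. The same argument with the coefficient of $X^{2k-2}$ lets us subtract a scalar multiple of $\bff$ and reach degree at most $k-2$. By our assumption, what remains is zero.
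\end{proof}

Suppose for contradiction that the intersection is non-zero. Relations of degree at most $k$ are the solutions of a linear system with coefficients in $\F_Q$, so those over $\F_q$ are exactly the $\F_q$-linear combinations of $\bff$ and $\bg$. By Lemma~\ref{lem:dual}, some non-trivial combination has all its components in $\cV$. This means that the matrix
$$N(Y)=\begin{bmatrix}O_{f_1}(Y)&O_{g_1}(Y)\\ O_{f_2}(Y)&O_{g_2}(Y)\end{bmatrix}$$
is singular at $Y=t$. Its entries lie in $\F_Q[Y]$ and have degree at most $k/2-1$. So $\det N$ has degree at most $k-2$, and $\det N=0$ by~(\ref{eq:t}).

It follows that there are $\alpha,\beta\in\F_Q[Y]$ of degree at most $k/2-1$, not both zero, with
\begin{equation}\label{eq:kernel}
\alpha\,O_{f_i}+\beta\,O_{g_i}=0\qquad\text{for }i=1,2,3 .
\end{equation}
Indeed, if row $j$ of $N$ is non-zero we take $(\alpha,\beta)=(O_{g_j},O_{f_j})$, and if $N=0$ we take $(\alpha,\beta)=(1,0)$. The equation for $i=3$ is the sum of the other two. Consider the relation
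$$\bh=\alpha(X^2)\,\bff+\beta(X^2)\,\bg ,$$
which has degree at most $2k-2$. It is non-zero. In case (a) this is because $\bff$ and $\bg$ are independent over $\F_Q(X)$. In case (b) it is because $\bh=(\alpha(X^2)+X\beta(X^2))\bff$ and the first factor is non-zero.

By~(\ref{eq:kernel}), every component of $\bh$ has zero odd part. By (F2), we can write $h_i=s_i^2$ with $s_i\in\F_Q[X]$. Then $s_i$ vanishes on $A_i$, and $(s_1+s_2+s_3)^2=h_1+h_2+h_3=0$. So $\bs=(s_1,s_2,s_3)$ is a non-zero relation of degree at most $k-1$.

This rules out case (a). In case (b), both $\bs\in\cR$ and $\bh$ are polynomial multiples of $\bff$. Therefore
$$0=[\bs,\bh]=s_1s_2^2+s_2s_1^2=s_1s_2s_3 ,$$
and one component of $\bs$ is zero. The other two, say $s_i$ and $s_j$, are then equal and non-zero. This common polynomial has degree at most $k-1$ and vanishes on $A_i\cup A_j$, which has at least $k$ elements. This is a contradiction.
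\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Take $C_k$ with $n\le Q<2n$. It is MDS by Lemma~\ref{lem:mds}. Consider an admissible triple with, say, $|A_1|=k-1$, and a relation $\br$ of degree at most $k-2$. Then $r_1=0$. So $r_2=r_3$ vanishes on $A_2\cup A_3$, which has at least $k$ elements, and $\br=0$. By Theorem~\ref{thm:relations}, the intersection is zero. For the lower bound, note that a code with the stated property is separating, and apply Lemma~\ref{lem:lower}.
\end{proof}

Theorem~\ref{thm:relations} also shows that the restriction in Theorem~\ref{thm:even} is necessary for these codes.

\begin{proposition}\label{prop:fails}
If $k\ge6$ is even, $Q\ge k+6$ and $S=\F_Q$, then $C_k$ is not $\MDS(3)$.
\end{proposition}
\begin{proof}
Let $H_1,H_2,H_3$ be distinct cosets of an additive subgroup $H\subseteq\F_Q$ of order four. The polynomial $P_H$ is additive, so $P_{H_i}=P_H+c_i$ for distinct constants $c_1,c_2,c_3$. Hence
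$$(c_2+c_3)P_{H_1}+(c_1+c_3)P_{H_2}+(c_1+c_2)P_{H_3}=0 .$$
Let $B$ be a set of $k-6$ points outside the three cosets. The triple $(H_1\cup B,\,H_2\cup B,\,H_3)$ is admissible, and multiplying the identity above by $P_B$ gives a non-zero relation of degree $k-2$ for it. Now apply Theorem~\ref{thm:relations} and Lemma~\ref{lem:criterion}.
\end{proof}

\section{Tensor codes and list decoding}\label{sec:apps}

In this section we prove Corollary~\ref{cor:apps}. Given an $[n,n-b]$ code $C$, the associated $3\times n$ tensor code consists of the arrays whose rows lie in $C$ and whose columns sum to zero. It is \emph{maximally recoverable} if it corrects every erasure pattern that is correctable for a generic choice of $C$. We use three known results.
\begin{itemize}
\itemsep=0ex
\item[(R1)] The dual of an $\MDS(3)$ code is $\MDS(3)$~\cite{BGM22,Rot22}.
\item[(R2)] The $3\times n$ tensor code associated with $C$ is maximally recoverable if and only if $C$ is $\MDS(3)$~\cite{BGM22}.
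\item[(R3)] An $[n,k]$ code is $\MDS(3)$ if and only if its dual has minimum distance $k+1$ and any three distinct codewords of the dual have total distance at least $2k+1$ from every word~\cite{BGM23}.
\end{itemize}
It remains to extend the lower bound to non-linear codes. The proof is the pigeonhole argument of~\cite{BDG24} written in terms of codewords, in the spirit of~\cite{AGL24}.

\begin{lemma}\label{lem:nonlinear}
Let $n\ge5$, and let $C\subseteq\Sigma^n$ be as in the second part of Corollary~\ref{cor:apps}. Then $|\Sigma|\ge\binom{n-2}{3}+1$.
\end{lemma}
\begin{proof}
The restriction of $C$ to any $n-4$ coordinates is injective, because the distance is $5$. It is therefore a bijection onto $\Sigma^{n-4}$. Fix a codeword $c$ and a symbol $s\ne c_1$. For each set $T\subseteq\{3,\dots,n\}$ of size three, there is a codeword $c^T$ that has $s$ in position $1$ and agrees with $c$ outside $T\cup\{1,2\}$. Since the distance is $5$, it differs from $c$ in all five positions of $T\cup\{1,2\}$. In particular the codewords $c^T$ are distinct, and $c^T_2\ne c_2$.

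Suppose $c^T_2=c^{T'}_2$ for some $T\ne T'$. Then the word $(s,c^T_2,c_3,\dots,c_n)$ is at distances $2$, $3$ and $3$ from $c$, $c^T$ and $c^{T'}$. The total is $8$, which is not allowed. So the $\binom{n-2}{3}$ symbols $c^T_2$ are distinct, and none of them is $c_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
By (R1) and (R2), a maximally recoverable tensor code with $b=4$ exists over a field if and only if an $[n,4]$-$\MDS(3)$ code does. So the first part follows from Theorem~\ref{thm:main}, with $C_4^\perp$ as the row code. For the second part, $C_4^\perp$ has the required properties by (R3), and Lemma~\ref{lem:nonlinear} gives the matching lower bound.
\end{proof}

\section{Open problems}\label{sec:open}

We have found the optimal field size of $\MDS(3)$ codes in dimension four. Several natural questions remain.
\begin{itemize}
\itemsep=0ex
\item Is $q_3(n)=O(n^2)$? This is Question 1.18 of~\cite{BDG24}. Dimensions three and four now share the upper bound $O(n^3)$, and any superquadratic lower bound for $q_3(n)$ would also be of interest.
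\item Is $q_k(n)=O_k(n^{k-1})$ for even $k\ge6$? For $k=6$, the only admissible triples not covered by Theorem~\ref{thm:even} consist of three sets of size four.
\item Both of our proofs rely on characteristic two. Do $[n,4]$-$\MDS(3)$ codes exist over fields of odd characteristic and size $O(n^3)$, in particular over prime fields?
\item Our codes are not Reed--Solomon codes. Can a Reed--Solomon code of dimension four be $\MDS(3)$ over a field of size $O(n^3)$?
\end{itemize}

\end{document}
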